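# Confined walks and culminating paths in linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal A$ be a finite set of steps in $\mathbb Z^d$. A walk with steps in $\mathcal A$ is *confined* if it never leaves the orthant $\mathbb N^d$. Its endpoint may be free or prescribed. The known general algorithms that draw such a walk uniformly at random are polynomial in the length $n$, with an exponent that depends on the model.

We first prove that moving the boundary outwards, by slightly less than the diffusive scale, does not change the asymptotic number of confined walks. This yields a deterministic algorithm that counts them within a factor $1+\varepsilon$, in time polynomial in $\log n$ and $1/\varepsilon$.

Then we show that confined walks can be drawn *exactly* uniformly in expected time $O(n)$, precomputation included. This holds in every dimension and for every drift, under a mild non-degeneracy condition. The number of random bits exceeds the entropy by a polylogarithmic term only, and any single position of the walk can be obtained in polylogarithmic time.

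Finally, we give a linear algorithm for culminating paths with negative drift, the case left open by Bousquet-Mélou and Ponty.

## 1. Introduction

One-dimensional walks that stay above a line are easy to generate at random. They form context-free languages, and context-free classes can now be sampled exactly in linear time [6]. Much less is known when a walk obeys several constraints at once, because no grammar is then available in general.

A first example is that of *culminating paths*, which stay positive and end at their highest level. They describe the score of a local alignment of two biological sequences. Bousquet-Mélou and Ponty [9] proved that they do not form a context-free language, and studied their generation when the steps are $+a$ and $-b$. For $a\ge b$, they obtained a linear algorithm by gluing two positive walks. For $a<b$, their only algorithm with a proved polynomial cost needs a table of $O(n^3)$ numbers. Bacher [1] has since given a sampler for the related rushed Dyck paths.

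The main example is that of walks confined to a cone. They encode tableaux, non-intersecting paths and families of planar maps. Their generating functions are often not D-finite [7], and their asymptotics involve Dirichlet eigenvalues [11]. The recursive method [19] generates them after computing $O(n^{d+1})$ numbers. Rejection is linear when the drift points into the cone, and anticipated rejection is linear for some models with zero drift [2]. For quadrant walks with negative drift, Lumbroso, Mishna and Ponty [17] reject from walks in a half-plane, at a polynomial cost whose exponent depends on the steps. To our knowledge, the other known linear algorithms rest on product formulas or bijections, and apply to special models only.

We show that linear time can be reached for all non-degenerate models, in the following sense.

**Definition 1.1.** A *model* consists of a finite alphabet $\mathcal A$, a step $\phi(s)\in\mathbb Z^d$ for each letter $s$, a starting point $x\in\mathbb N^d$, and possibly an endpoint $y\in\mathbb N^d$. A word $w_1\cdots w_n$ is identified with the walk $S_t=x+\phi(w_1)+\dots+\phi(w_t)$. It is *confined* if $S_t\in\mathbb N^d$ for all $t$. We denote by $\mathcal W_n$ the set of confined words of length $n$ (*free case*), or of those that end at $y$ (*prescribed case*). The model is *non-degenerate* if:

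- **(H1)** for every $R$, some walk of $\bigcup_n\mathcal W_n$ visits a point whose coordinates are all at least $R$;
- **(H2)** in the prescribed case, some word containing every letter has total displacement zero.

Several letters may carry the same step, so rational weights are allowed. A cone $\{z: Lz\ge0\}$, with $L$ an injective integer matrix, is reduced to an orthant by replacing $\phi$ with $L\phi$. When $y=x$, condition (H2) can always be ensured by deleting useless letters. The definition covers, for instance, the 79 quadrant models of [8] with a free endpoint. Through the bijection of [15], it also covers bipolar orientations with given boundary lengths and face degrees in a finite set.

The *composition* of a word is the vector $c\in\mathbb N^{\mathcal A}$ of its letter counts, and a *shuffle* of $c$ is a uniform word of composition $c$. We extend $\phi$ linearly to words and to $\mathbb R^{\mathcal A}$. We write $|c|$ for the sum of the entries of $c$, $\|\cdot\|$ for the supremum norm, and $\mathbf 1=(1,\dots,1)$. Inequalities between vectors are coordinatewise.

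The model is fixed. Constants may depend on it, and may be built into the algorithms. These run on a RAM with words of $O(\log n)$ bits and access to fair random bits. We always assume that there is at least one walk to draw, and that $n$ is large, since bounded lengths can be handled by the recursive method.

In Section 2, we prove that walks allowed to cross the boundary slightly are hardly more numerous than confined ones. The proof is a switching argument in the style of [18], and needs no asymptotic formula. In Section 3, we deduce that a table of polylogarithmic size counts confined walks accurately (Theorem 3.1). Rounding a dynamic program and correcting by rejection is an idea that Dyer [13] used for the knapsack problem. Section 4 contains our main result, Theorem 4.1: confined walks can be drawn exactly in linear time, with an almost minimal number of random bits, or queried in polylogarithmic time. Such local access was known, up to a small statistical error, for Dyck paths [5]. Section 5 treats culminating paths with negative drift and arbitrary steps (Theorem 5.1).

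## 2. Almost confined walks

Throughout Sections 2–4, the model is non-degenerate. By (H1), there is a word $W$ with $\phi(W)\ge\mathbf 1$.

### 2.1. A change of weights

We use the standard exponential change of measure (see [14]).

**Lemma 2.1.** *There is $\theta\in\mathbb R^d$, with all $e^{\theta_i}$ algebraic, with the following property. Put*
$$\mu=\sum_s e^{\langle\theta,\phi(s)\rangle},\qquad p_s=e^{\langle\theta,\phi(s)\rangle}/\mu,\qquad m=\phi(p).$$
*Then $\theta\ge0$, $m\ge0$ and $\langle\theta,m\rangle=0$ in the free case, while $m=0$ in the prescribed case.*

*Proof.* In the free case, minimize $\sum_s e^{\langle\theta,\phi(s)\rangle}$ over $\theta\ge0$. The minimum exists because $\phi(W)\ge\mathbf 1$. In the prescribed case, minimize over the span of the steps, which is possible by (H2). The stated conditions are the first-order conditions at the minimum. They are semialgebraic over $\mathbb Q$ in the numbers $e^{\theta_i}$, and so have an algebraic solution. ∎

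A coordinate $i$ is *critical* if $m_i=0$. The other coordinates satisfy $m_i>0$ and $\theta_i=0$.

Let $\mathbb P$ be the law under which the letters are independent with distribution $p$. Put $g(z)=e^{-\langle\theta,z\rangle}\mathbb 1_{z\ge0}$ in the free case, and $g(z)=\mathbb 1_{z=y}$ in the prescribed case. The *weight* of a word of length $n$ is
$$\pi(w)=\mathbb P(w)\,g(S_n)\le \mathbb P(w).$$
All words of non-zero weight have the same weight $\kappa\mu^{-n}$, for an algebraic constant $\kappa$. In particular,
$$Z:=\pi(\mathcal W_n)=\kappa\mu^{-n}|\mathcal W_n|. \tag{1}$$

We need two classical estimates. Let $M(c)=\binom{|c|}{c}\prod_s p_s^{c_s}$, with $M(c)=0$ if $c$ has a negative entry. For $c\ge0$ and $|c|=\ell\ge1$, the method of types gives
$$M(c)\ge(\ell+1)^{-|\mathcal A|}\exp\Big(-\sum_s\frac{(c_s-\ell p_s)^2}{\ell p_s}\Big). \tag{2}$$
Next, consider a shuffle of length $\ell$. Let $D_t$ be its deviation at time $t$ from the *chord* joining its endpoints. There is an integer $C_1$ such that, for all $\lambda\ge1$,
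$$\Pr\big(\max_t\|D_t\|>C_1\lambda\sqrt\ell\big)\le 2^{-\lambda^2}. \tag{3}$$
Indeed, $D_t/(\ell-t)$ is a martingale with increments $O(1/\ell)$ for $t\le \ell/2$. Azuma's maximal inequality bounds the first half, and reversal bounds the second.

### 2.2. A lower bound

**Lemma 2.2.** *There are two words $B,B'$ of the same length $L$, with a common prefix $G$, such that:*

- *the vector $v=\phi(B')-\phi(B)$ satisfies $v_i\ge1$ for every critical $i$;*
- *every prefix of $B$ or $B'$ of length at least $|G|$ has non-negative displacement.*

*Proof.* Let $b'=W^N$, and let $b$ be a word of the same length with composition $|b|p+O(1)$. In a critical coordinate, $\phi(b')\ge N$ and $\phi(b)=O(1)$. Fix $N$ large. Then take $G=W^D$, $B=Gb$ and $B'=Gb'$, with $D$ large. ∎

**Proposition 2.3.** *We have $Z\ge \exp(-O(\log^2n))$.*

*Proof.* We choose three constants $R$, $A$, $R'$, each large in terms of the preceding ones. By (H1), some word $W_1W_2$ of our family is such that $W_1$ ends at a point $z\ge R'\mathbf 1$. In the free case we take $W_2$ empty. We shall insert between $W_1$ and $W_2$ a word of length $N=n-|W_1W_2|$.

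There is an integer vector $c^*=Np+O(1)$ with $|c^*|=N$, and with $\phi(c^*)=0$ in the prescribed case. Indeed, in that case the integer solutions of these equations form a coset of a fixed lattice, non-empty since $\mathcal W_n\neq\emptyset$, and $Np$ is a real solution. The $O(1)$ does not depend on $R,A,R'$.

Cut $[0,N]$ at the times $2^jA$ and $N-2^jA$, for $2^jA\le N/4$. Put $\varrho(t)=\min(t,N-t)$. A piece of length $\ell$ satisfies $\ell\ge A$ and $\ell/6\le A+\varrho(t)\le 3\ell$ at each of its points.

Let $u$ be the composition of $B'$ minus that of $B$. At each cut time $t$, we prescribe the composition of the prefix to be
$$tp+R\sqrt{\varrho(t)}\,u+O(1),$$
equal to $0$ at $t=0$ and to $c^*$ at $t=N$. A piece of length $\ell$ then has composition $\ell p+O(R\sqrt\ell)$, which is non-negative as $A$ is large. By (2), it has this composition with probability at least $n^{-O(1)}$.

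At both ends $t$ of such a piece, every coordinate of the position is at least $C_1\sqrt\ell$, provided $R$ and then $R'$ are large. For a critical coordinate, this is because it is at least
$$R'+R\sqrt{\varrho(t)}-O(1)\ge R'-R\sqrt A-O(1)+R\sqrt{\ell/6}.$$
A non-critical coordinate is at least $R'+m_it-O(R\sqrt t)-O(1)$, while $\ell\le 6(A+t)$.

By (3), each piece is thus confined with conditional probability at least $1/2$. There are $O(\log n)$ pieces. Finally, $g(S_n)$ is bounded below, since the critical coordinates of $S_n$ are bounded. ∎

### 2.3. Moving the boundary

From now on, $\Lambda$ is an integer with $\log^2n\le\Lambda\le n^{1/100}$, and our estimates are uniform in $\Lambda$. We put
$$\eta=2^{-\Lambda^2},\qquad r(t)=\min(t,n-t).$$
By Proposition 2.3, $\eta/Z\le\sqrt\eta$. This is smaller than $1/\Lambda$, and than any fixed power of $1/n$.

A word is *almost confined* if $S_t\ge-\Lambda^{-3}\sqrt{r(t)}\,\mathbf 1$ for all $t$. As positions are integers, this forces $S_t\ge0$ when $r(t)<\Lambda^6$.

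**Proposition 2.4.** *The almost confined words have total weight at most $(1+O(1/\Lambda))Z$.*

We first set aside a negligible set of words. For each $j$ such that $\Lambda^6/2\le L2^{j+1}\le n/2$, the interval $[L2^j,L2^{j+1}]$ is the $j$th *left zone*. Its image under $t\mapsto n-t$ is the $j$th *right zone*. Each of them is divided into $2^j$ *slots* of length $L$.

Let $\beta=\mathbb P(B)$ and $\beta'=\mathbb P(B')$. Let $E=\{y\}$ in the prescribed case. In the free case, let $E$ be the set of $z\in\mathbb N^d$ such that $z_i\le\Lambda^3$ whenever $\theta_i>0$. A word is *typical* if:

- each of its factors, of length $\ell$ say, has a composition within $\Lambda\sqrt\ell$ of $\ell p$;
- in each zone of index $j$, the numbers of slots holding $B$ and $B'$ are within $\Lambda2^{j/2}$ of $\beta2^j$ and $\beta'2^j$ respectively;
- $S_n\in E$.

By Hoeffding's inequality, the first two conditions fail with probability $O(n^2e^{-2\Lambda^2})$. Outside $E$, we have $g\le e^{-\Omega(\Lambda^3)}$. Hence
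$$\pi(\text{atypical words})\le\eta. \tag{4}$$

*Proof of Proposition 2.4.* Let $w$ be typical and almost confined. For a non-critical $i$ and $t\ge\Lambda^6/4$, we have
$$S_{t,i}\ge m_it-O(\Lambda\sqrt t)\ge m_it/2. \tag{5}$$
If no coordinate is critical, then $w$ is confined and we are done. So we may assume $B\neq B'$.

Let $a_j=\lceil2\Lambda^{-3}\sqrt{L2^j}\rceil$, so that $a_j=O(\Lambda^{-3}2^{j/2})$. A *switching* of $w$ is the following operation. For each $j$, replace $B$ by $B'$ in $a_j$ slots of the $j$th left zone, and $B'$ by $B$ in $a_j$ slots of the $j$th right zone. The resulting word $w'$ has the same composition as $w$, hence the same endpoint and weight.

*The word $w'$ is confined.* Let $N(t)$ be the number of left replacements completed by time $t$, minus the number of right ones. Then $N(t)\ge0$. Suppose $r(t)\ge\Lambda^6$, and let $j$ be maximal with $L2^{j+1}\le r(t)$. The $j$th left zone lies before $t$, and the $j$th right zone after $t$. Therefore
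$$N(t)\ge a_j\ge\Lambda^{-3}\sqrt{r(t)}.$$
It follows that $S_{t,i}+N(t)v_i\ge0$ for all $t$ and all critical $i$.

The position of $w'$ at time $t$ is $S_t+N(t)v$, unless $t$ lies inside a modified slot and beyond the prefix $G$. In that case, by Lemma 2.2, the position is at least what it was at the start of the slot. This settles the critical coordinates.

For the other coordinates, note that $w'$ agrees with $w$ before the first zone, where $w$ is confined. Afterwards, their positions differ by $O(1+N(t))=O(\sqrt t)$, and (5) applies.

*Double counting.* If $N=\beta2^j+O(\Lambda2^{j/2})$, then
$$\binom N{a_j}=\frac{(\beta2^j)^{a_j}}{a_j!}\,e^{O(\Lambda^{-2})},$$
and similarly with $\beta'$. There are $O(\log n)=O(\Lambda)$ zones. So $w$ admits $\Pi\, e^{O(1/\Lambda)}$ switchings, where
$$\Pi=\prod_j\frac{(\beta\beta'4^j)^{a_j}}{a_j!^2}.$$

Conversely, a switching is determined by $w'$ and the modified slots. These hold $B'$ in left zones and $B$ in right zones. If $w'$ comes from a typical word, its slot counts are within $a_j$ of typical ones. Hence $w'$ arises from at most $\Pi\,e^{O(1/\Lambda)}$ switchings.

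The typical almost confined words are therefore at most $e^{O(1/\Lambda)}|\mathcal W_n|$ in number. We conclude with (1) and (4). ∎

## 3. Approximate enumerative results

### 3.1. Statement of the results and discussion

**Theorem 3.1.** *For every non-degenerate model, a deterministic algorithm computes $\log|\mathcal W_n|$ within $\varepsilon$, in time polynomial in $\log n$ and $1/\varepsilon$.*

The length may thus be given in binary. The theorem follows from a statement that we will also use for sampling.

**Proposition 3.2.** *There exist a set $\mathcal E$ of words of length $n$, and a rational number $\overline Z$ computable in time $\Lambda^{O(1)}$, with the following properties.*

*(a) We have $\pi(\mathcal W_n\setminus\mathcal E)\le\eta$ and $\pi(\mathcal E)\le\overline Z\le(1+O(1/\Lambda))Z$.*

*(b) A randomized procedure of expected cost $\Lambda^{O(1)}$ either fails or returns a list of $\Lambda^{O(1)}$ compositions. Concatenating independent shuffles of them produces each $w\in\mathcal E$ with probability $\pi(w)/\overline Z$, and no other word.*

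*(c) The set $\mathcal W_n\setminus\mathcal E$ can be counted, and sampled uniformly, in expected time $n^{O(1)}$.*

By (a), $\overline Z=(1+O(1/\Lambda))Z$. To obtain Theorem 3.1, take $\Lambda$ of order $\log^2n+1/\varepsilon$ and use (1). If this $\Lambda$ exceeds $n^{1/100}$, then $n<\Lambda^{100}$, and exact counting is fast enough.

We use two standard tools. First, in fixed dimension, the lattice points of a rational polytope can be counted in polynomial time [3]. By bisection, one can then find the lexicographically smallest one, or draw one uniformly.

Second, suppose that a probability can be computed within $2^{-b}$ in time $(\Lambda+b)^{O(1)}$. Then a coin with exactly this bias can be flipped in expected time $\Lambda^{O(1)}$, by comparing it with a uniform number revealed bit by bit. This applies to the ratios of multinomial probabilities below, since $\log\Gamma$ is computable in polynomial time.

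### 3.2. Proof of Proposition 3.2

**Skeletons.** Let $r_0=0$ and $r_{k+1}=r_k+\max(1,\lfloor\Lambda^{-10}r_k\rfloor)$. Let $K$ be maximal such that $n-2r_K\ge\Lambda^{-10}n$. Then $K=O(\Lambda^{10}\log n)$. The *cut times* $r_k$ and $n-r_k$, for $0\le k\le K$, divide a word into $2K+1$ *blocks*. At every point $t$ of a block of length $\ell$,
$$r(t)=O(\Lambda^{10}\ell),\qquad\text{and}\qquad r(t)=\Theta(\Lambda^{10}\ell)\ \text{ if }\ell\ge2. \tag{6}$$

The *skeleton* of a word consists of its composition $T$, and of the compositions $X_k$ and $Y_k$ of its prefix and suffix of length $r_k$. The blocks have compositions $X_{k+1}-X_k$, $\ T-X_K-Y_K$ and $Y_{k+1}-Y_k$. The words with a given skeleton have total weight
$$F=g(x+\phi(T))\prod_{\text{blocks}}M(c), \tag{7}$$
where $c$ denotes the composition of the block.

**Cells.** Divide the vectors of $\mathbb Z^{\mathcal A}$ with sum $r$ into *cells*, along a cubic grid of side $\max(1,\lfloor\Lambda^{-20}\sqrt r\rfloor)$. Two points of a cell differ by at most $\Lambda^{-20}\sqrt r$.

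For $T$, we keep only the vectors such that $z=x+\phi(T)\in E$, and refine the cells. Cut $\mathbb N$ into consecutive intervals, the one starting at $a$ having $\max(1,\lfloor\Lambda^{-20}a\rfloor)$ elements. We require each coordinate of $z$ to stay in one interval. On a refined cell, $z_i$ varies by at most $\Lambda^{-20}\min z_i$. By the definition of $E$, the function $g(z)$ is constant there.

A *pattern* is a choice of a cell for $T$ and for each $X_k$ and $Y_k$. We represent each cell by its lexicographically smallest point, and mark with a hat the quantities computed from representatives. Thus $\hat S_{r_k}=x+\phi(\hat X_k)$ and $\hat S_{n-r_k}=x+\phi(\hat T-\hat Y_k)$. A pattern is *admissible* if:

- **(A1)** each of $\hat T,\hat X_k,\hat Y_k$, and each block composition $\hat c$, is a vector $c$ such that $\|c-|c|p\|\le2\Lambda\sqrt{|c|}$;
- **(A2)** $\hat S_t\ge-\Lambda^{-10}\sqrt{r(t)}\,\mathbf 1$ at every cut time $t$.

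Let $\mathcal E$ be the set of words whose skeleton lies in an admissible pattern.

**Rounding errors.** By (6), a block of length $\ell$ satisfies
$$\|c-\hat c\|=O(\Lambda^{-15}\sqrt\ell). \tag{8}$$
We also claim that, for a typical word, a cut time $t$ and a coordinate $i$,
$$|S_{t,i}-\hat S_{t,i}|=O\big(\Lambda^{-18}\sqrt{r(t)}\big),\quad\text{or both $S_{t,i}$ and $\hat S_{t,i}$ are non-negative.} \tag{9}$$
This is clear for $t=r_k$. Let $t=n-r_k$, so that $S_t=z-\phi(Y_k)$. If $z_i\le\Lambda^2\sqrt{r_k}$, then $|z_i-\hat z_i|\le\Lambda^{-18}\sqrt{r_k}$, and the first alternative holds. Otherwise the second one holds. For a critical $i$, this is because $\phi(Y_k)_i$ and $\phi(\hat Y_k)_i$ are $O(\Lambda\sqrt{r_k})$. For a non-critical $i$, both numbers equal $m_it+O(\Lambda\sqrt n)$, with $t\ge n/2$.

By (8) and (9), every typical word of $\mathcal W_n$ belongs to $\mathcal E$. With (4), this gives the first inequality of (a).

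Conversely, let $w\in\mathcal E$ be typical. By (A2) and (9), $S_t\ge-2\Lambda^{-10}\sqrt{r(t)}\,\mathbf 1$ at cut times. Inside a block of length $\ell\ge2$, each coordinate drops by at most $O(\Lambda\sqrt\ell)$, since $m\ge0$. By (6), this is $O(\Lambda^{-4}\sqrt{r(t)})$. Hence $w$ is almost confined, and Proposition 2.4 and (4) give
$$\pi(\mathcal E)\le(1+O(1/\Lambda))Z. \tag{10}$$

**An upper bound for $F$.** Consider a block in an admissible pattern. By (8), $c=\hat c$ unless $\ell=\Omega(\Lambda^{30})$. In the latter case, we go from $\hat c$ to $c$ by $O(\Lambda^{-15}\sqrt\ell)$ moves, each replacing one letter $s$ by a letter $s'$. By (A1), each move multiplies $M$ by
$$\frac{c_s\,p_{s'}}{(c_{s'}+1)\,p_s}=1+O(\Lambda/\sqrt\ell).$$
So in all cases $M(c)=M(\hat c)\,e^{O(\Lambda^{-14})}$.

Replace each factor of (7) by a dyadic rational lying between $e^{\Lambda^{-13}}$ and $e^{2\Lambda^{-13}}$ times its value at the representatives. By (2) and the definition of $E$, $\Lambda^{O(1)}$ bits suffice. The product $\overline F$ of these numbers depends only on the pattern. Since $K=O(\Lambda^{11})$, every skeleton in the pattern satisfies
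$$F\le\overline F\le(1+O(\Lambda^{-2}))F.$$
Let $\overline Z$ be the sum of $\overline F$ over all skeletons in admissible patterns. With (10), this completes the proof of (a).

**Computations.** By (A1), each of $T,X_k,Y_k$ has only $\Lambda^{O(1)}$ relevant cells. We can list them and compute their sizes and representatives by [3].

Fix the cell of $T$. Each admissibility condition, and each factor of $\overline F$, involves at most two consecutive terms of the sequence $X_0,\dots,X_K,Y_K,\dots,Y_0$. Thus $\overline Z$ is a sum of products of matrices of size $\Lambda^{O(1)}$, and can be computed exactly in time $\Lambda^{O(1)}$.

The same tables allow us to draw a pattern with probability proportional to $\overline F$ times the product of the sizes of its cells. We then draw a uniform point in each cell. We keep the resulting skeleton with probability $F/\overline F$, and fail otherwise. Each skeleton is returned with probability $F/\overline Z$, which proves (b).

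For (c), we apply the recursive method for each value of $T$. The state records the time, the current composition, the composition at the last cut time, and whether a condition defining $\mathcal E$ has already failed. There are $n^{O(1)}$ states. ∎

## 4. Random generation of confined walks

### 4.1. Statement of the results

**Theorem 4.1.** *Consider a non-degenerate model, in any dimension and with any drift.*

*(i) There is an algorithm that outputs an exactly uniform element of $\mathcal W_n$ in expected time $O(n)$. On average, it uses at most $\log_2|\mathcal W_n|+\log^{O(1)}n$ random bits.*

*(ii) There is an algorithm that answers successive, possibly adaptive, queries $t\mapsto S_t$, in expected time $\log^{O(1)}n$ per query. The answers are those of a single exactly uniform element of $\mathcal W_n$.*

*All precomputations are included in these costs.*

Any algorithm that writes out the walk needs time $\Omega(n)$, and any exact sampler needs $\log_2|\mathcal W_n|$ bits on average. In this section we take $\Lambda=\lceil\log^2n\rceil$. Both algorithms first decide that the walk is confined, while drawing very little of it.

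### 4.2. Testing a segment

A *segment* is a time interval, together with the starting position and the composition of the letters in it. Its content is a shuffle that has not yet been drawn.

To *split* a segment of length $\ell\ge2$ is to draw the composition of its first $\lfloor\ell/2\rfloor$ letters. This takes $|\mathcal A|-1$ hypergeometric variables. Their laws are log-concave with an explicit mode, so Devroye's rejection method [12] draws them exactly, in expected time $\Lambda^{O(1)}$.

A segment is *safe* if both its endpoints are at least $6C_1\Lambda\sqrt\ell\,\mathbf 1$. By (3), its shuffle then leaves the orthant with probability $q\le\eta$. We *test* a segment by applying the first of the following rules that fits.

1. If an endpoint lies outside the orthant, fail.
2. If $\ell=1$, pass.
3. If the segment is safe, fail with probability $q$, and pass otherwise.
4. Split the segment. Test the left half and, if it passes, the right half.

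In Rule 3, we compare $q$ with a uniform number $U$. Only if $U<\eta$ do we compute $q$, by the recursive method. The expected cost is $\Lambda^{O(1)}+\eta\, n^{O(1)}$.

The test has the same law as if we had drawn the shuffle first and then checked it. When it passes, it leaves a partition into *pieces*, each safe or of length 1. Given these pieces, their contents are independent, and uniform among the confined shuffles.

### 4.3. The algorithm

We repeat the following round until it succeeds.

- With probability $\overline Z/(\overline Z+\eta)$, run the procedure of Proposition 3.2(b). If it returns a list, test the blocks from left to right, stopping at the first failure. The round succeeds if they all pass.
- Otherwise, compute $N=|\mathcal W_n\setminus\mathcal E|$. With probability $N\kappa\mu^{-n}/\eta$, succeed and return a uniform word of $\mathcal W_n\setminus\mathcal E$. This probability is at most 1 by Proposition 3.2(a).

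In one round, *every* word of $\mathcal W_n$ is selected with the same probability $\kappa\mu^{-n}/(\overline Z+\eta)$. The result is thus exactly uniform, and a round succeeds with probability $1-O(1/\Lambda)$. The second branch costs $n^{O(1)}$ but has probability $O(\sqrt\eta)$, so its expected cost is negligible.

**Lemma 4.2.** *The expected number of splits in a round is $\Lambda^{O(1)}$.*

*Proof.* Imagine that the whole word is drawn first. A set of words then has probability at most its weight divided by $\overline Z$. There are never more than $n$ splits. It thus suffices to bound their number by $\Lambda^{O(1)}$ outside a set of weight $2\eta$.

Only $O(K\log n)$ different lengths of segments can occur, and segments of the same length do not overlap. Suppose that $\Lambda^5$ segments of length $\ell$ are split. None of them is safe, and the word is confined up to the start of the last one. Keeping every other segment, we find a coordinate $i$ and $\Omega(\Lambda^5)$ times, at mutual distance at least $\ell$, at which
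$$S_{t,i}<6C_1\Lambda\sqrt\ell. \tag{11}$$
Moreover, the word is confined up to the last of these times.

If $i$ is not critical and the word is typical, (11) forces $t=O(\Lambda^2\sqrt\ell)$. This leaves room for only $O(\Lambda^2)$ such times, a contradiction.

If $i$ is critical, this coordinate is a centred walk with positive variance under $\mathbb P$. By the central limit theorem, after a stopping time at which (11) holds, it is negative $\Lambda^2\ell$ steps later with probability bounded below. The word has survived $\Omega(\Lambda^3)$ successive trials of this kind, which has probability $e^{-\Omega(\Lambda^3)}$. Summed over $i$ and $\ell$, this is less than $\eta$. We conclude with (4). ∎

After an expected time $\Lambda^{O(1)}$, we therefore hold a partition into pieces, except in the negligible case where we hold the whole word.

### 4.4. Proof of Theorem 4.1

**Writing the walk.** For each piece, we draw shuffles until one is confined. Each attempt succeeds with probability at least $1-\eta$.

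A shuffle is drawn by arithmetic decoding. We maintain an integer $U$, uniform in $[0,V)$. Before each letter, we append random bits to $U$, doubling $V$ each time, until $V\ge n^3$. Let $c$ be the remaining composition, $\ell=|c|$ and $Q=\lfloor V/\ell\rfloor$.

If $U\ge Q\ell$, which has probability at most $n^{-2}$, we reset $(U,V)$ to $(0,1)$ and try again. Otherwise we divide $[0,Q\ell)$ into intervals of lengths $Qc_s$, and output the letter $s$ whose interval contains $U$. We then replace $U$ by its offset in this interval, and $V$ by $Qc_s$.

Each letter decreases $\log_2V$ by $\log_2(\ell/c_s)+O(n^{-2})$. A shuffle of $c$ thus uses $\log_2\binom{|c|}c+O(\log n)$ bits on average, and time $O(|c|+\log n)$. Finally, since $M(c)\le1$,
$$\prod_{\text{pieces}}\binom{|c|}c\le\prod_sp_s^{-T_s}=\mu^ne^{-\langle\theta,\phi(T)\rangle}=O(\mu^n)\le|\mathcal W_n|\,e^{O(\log^2n)},$$
where the last step uses (1) and Proposition 2.3. This proves (i).

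**Answering a query.** Suppose that $t$ lies strictly inside a piece, which is then safe. We split this piece and test both halves, starting afresh until both pass. This preserves the conditional law of the walk, and each attempt succeeds with probability at least $1-\eta$.

By (3), except with probability $\eta$, the new middle point is at least $5C_1\Lambda\sqrt\ell\,\mathbf 1$. Since $5\sqrt\ell\ge6\sqrt{\lceil\ell/2\rceil}$ for $\ell\ge2$, both halves are then safe. Hence an attempt has expected cost $\Lambda^{O(1)}$, whatever the earlier queries were. After $O(\log n)$ such refinements, $t$ is an endpoint of a piece, and $S_t$ is known. This proves (ii). ∎

## 5. Random generation of culminating walks

We now take $d=1$ and $x=0$. A word of length $n\ge 2$ is *culminating* if $0<S_t<S_n$ for $0<t<n$. Its *height* is $S_n$.

**Theorem 5.1.** *Assume that some step is positive and that $\sum_s\phi(s)<0$. Then an exactly uniform culminating word of length $n$ can be generated in expected time $O(n)$, precomputation included.*

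Together with the algorithms of [9] for $a\ge b$, this gives a linear algorithm for the steps $+a,-b$ in all cases.

The method of Section 3 does not apply here, because these words are too rare. Like the pushed Dyck paths studied in [4], they live in a strip of width of order $n^{1/3}$. In such a strip, a table of $n^{2/3}$ time steps has linear size. We use it for the end of the walk, and an explicit function for the rest.

### 5.1. Walks in a strip

The function $\sum_su^{\phi(s)}$, for $u>0$, reaches its minimum $\alpha$ at a point $\tau>1$. The probabilities $p_s=\tau^{\phi(s)}/\alpha$ define a centred walk, of variance $\sigma^2>0$. All steps are congruent to some $s_0$ modulo the gcd of their differences. We consider only heights $k$ that are congruent to $ns_0$, as no others occur.

Fix $k$. For $0\le z<k$, let $f_t(z)$ be the probability that the walk started at $z$ lies in $(0,k)$ at times $1,\dots,t-1$, and is at $k$ at time $t$. There are $\alpha^n\tau^{-k}f_n(0)$ culminating words of height $k$. Moreover $f_{t+1}=Af_t$, where
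$$Ah(z)=\sum_sp_s\,h(z+\phi(s))\,\mathbb 1_{0<z+\phi(s)<k}.$$

For small $\vartheta>0$, there is a real $\rho(\vartheta)=O(\vartheta^2)$ such that
$$\lambda(\vartheta):=\sum_sp_se^{(\rho(\vartheta)+i\vartheta)\phi(s)}$$
is real. This follows from the implicit function theorem, applied to $\sum_sp_se^{\rho\phi(s)}\sin(\vartheta\phi(s))/\vartheta$. We have $\lambda(\vartheta)=1-\sigma^2\vartheta^2/2+O(\vartheta^4)$. Every function $e^{\rho(\vartheta) z}\sin(\vartheta z+\text{const})$ is an eigenfunction of the free walk, with eigenvalue $\lambda(\vartheta)$.

Let $D=1+\max_s|\phi(s)|$, $\vartheta_+=\pi/(k+2D)$ and $\vartheta_-=\pi/k$. Put $\lambda_\pm=\lambda(\vartheta_\pm)$ and
$$h_+(z)=e^{\rho(\vartheta_+)z}\sin(\vartheta_+(z+D)),\qquad h_-(z)=e^{\rho(\vartheta_-)z}\sin(\vartheta_-z).$$
At the points outside $(0,k)$ that one step can reach, $h_+\ge0$ and $h_-\le0$. Therefore
$$Ah_+\le\lambda_+h_+,\qquad Ah_-\ge\lambda_-h_-,\qquad\log\lambda_\pm=-\frac{\pi^2\sigma^2}{2k^2}+O(k^{-3}). \tag{12}$$
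Both functions are of order $(1+\min(z,k-z))/k$ on $(0,k)$, and $h_+(0)$ is of order $1/k$.

**Lemma 5.2.** *There is a constant $C_2$ such that $f_{k^2}\le C_2k^{-2}h_+$ for large $k$. Moreover, for fixed $\Gamma>1$ and $n^{1/3}/\Gamma\le k\le\Gamma n^{1/3}$, we have $f_n(0)=\Omega(k^{-3}\lambda_+^n)$.*

*Proof.* The process $(S_t+D)(k+D-S_t)+\sigma^2t$ is a martingale. By optional stopping, the mean exit time from $(0,k)$, starting at $z$, is $O(k^2h_+(z))$. So the walk survives $\lfloor k^2/3\rfloor$ steps with probability $O(h_+(z))$.

Let $\nu_t(z)$ be the probability that the walk started at $0$ survives $t$ steps and ends at $z$. Reversing words gives $f_t(z)=\nu_t(k-z)$ for $0<z<k$. Cut a walk of length $k^2$ into three nearly equal parts. The first contributes $O(h_+(z))$. The second contributes $O(1/k)$ by the local limit theorem, and the third $O(1/k)$ by reversal. This proves the first claim.

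Now let $k^2\le t\le n$. By (12) and the survival bound,
$$\sum_z\nu_t(z)h_-(z)=\Omega(k^{-1}\lambda_-^t),\qquad\sum_z\nu_t(z)=O(k^{-1}\lambda_+^t).$$
Since $n/k^3=O(1)$, the two right-hand sides have the same order. Outside the *bulk* $[\varepsilon k,(1-\varepsilon)k]$, we have $h_-=O(\varepsilon)$. Hence, for a small fixed $\varepsilon$, the measure $\nu_t$ gives mass $\Omega(k^{-1}\lambda_+^t)$ to the bulk.

Write $n=t_1+k^2+t_2$ with $t_1,t_2\ge k^2$. Then
$$f_n(0)\ge\sum_{z_1,z_2\text{ in the bulk}}\nu_{t_1}(z_1)\,A^{k^2}(z_1,z_2)\,\nu_{t_2}(k-z_2).$$
When both outer factors are non-zero, $z_2-z_1$ has the right congruence class. The free walk then goes from $z_1$ to $z_2$ with probability $\Omega(1/k)$, by the local limit theorem. Conditioned on doing so, it converges after rescaling to a Brownian bridge [16], and so stays in the strip with probability bounded below. Thus $A^{k^2}(z_1,z_2)=\Omega(1/k)$, and the second claim follows. ∎

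### 5.2. Proof of Theorem 5.1

Put $H_t=f_t$ for $t<k^2$, and $H_t=C_2k^{-2}\lambda_+^{t-k^2}h_+$ for $t\ge k^2$. By (12) and Lemma 5.2, $AH_{t-1}\le H_t$ for all $t\ge2$. Let
$$\overline Y=\sum_k\tau^{-k}H_n(0),$$
where the sum is over the *window* $n^{1/3}/\Gamma\le k\le\Gamma n^{1/3}$, and $H_n$ depends on $k$. Taking $k$ close to $n^{1/3}$ shows that $\overline Y\ge e^{-C_3n^{1/3}}$, with $C_3$ independent of $\Gamma$.

Let $N$ be the number of culminating words whose height lies outside the window. Heights above the window contribute $O(\tau^{-\Gamma n^{1/3}})$ to $\alpha^{-n}N$. Heights below it contribute $e^{-\Omega(\Gamma^2n^{1/3})}$, by (12) applied to the strip of width $\lceil n^{1/3}/\Gamma\rceil$. We can therefore fix $\Gamma$ so that $\alpha^{-n}N\le\delta\overline Y$, where $\delta=2^{-\lceil n^{1/3}\rceil}$.

We repeat the following round until it succeeds.

- With probability $1/(1+\delta)$, choose $k$ in the window with probability $\tau^{-k}H_n(0)/\overline Y$, and tabulate $f_t$ for $t<k^2$. Then build the walk from $0$. At position $z$, with $t\ge2$ steps remaining, take a letter $s$ such that $0<z+\phi(s)<k$ with probability $p_sH_{t-1}(z+\phi(s))/H_t(z)$. Fail with the remaining probability. At the last step, take a letter $s$ leading to $k$, with probability $p_s/f_1(z)$.
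- Otherwise, compute $N$ by the recursive method of [9]. With probability $\alpha^{-n}N/(\delta\overline Y)$, return a uniform word among these $N$ words.

The probabilities in the first branch telescope. Hence every culminating word is returned with probability $\alpha^{-n}/((1+\delta)\overline Y)$, and the output is uniform. Since $H_n(0)=O(k^{-3}\lambda_+^n)$, Lemma 5.2 shows that a round succeeds with probability bounded below.

The second branch has negligible expected cost. In the first, the weights of the heights and the function $h_+$ cost $n^{1/3}\log^{O(1)}n$. The table costs $O(k^3)=O(n)$ additions and multiplications of non-negative numbers.

We perform these in floating-point arithmetic, as in [10]. With mantissas of $O(\log n)$ bits, all probabilities are known within $n^{-C}$, for a constant $C$ of our choice. Each step compares them with a uniform number, revealed bit by bit. The comparison is ambiguous with probability $O(n^{-C})$. In that case we recompute with increasing precision $b$, at cost $(n+b)^{O(1)}$. For $C$ large, each step is thus exact and has expected cost $O(1)$. ∎

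## 6. Conclusion and perspectives

Our results are summarized below. The middle column gives the size of the table that the recursive method computes for the same task.

| Task | Recursive method | Cost in this paper |
|---|---|---|
| Counting confined walks within $1+\varepsilon$ | $O(n^{d+1})$ numbers | $(\log n+1/\varepsilon)^{O(1)}$ |
| Drawing a confined walk | $O(n^{d+1})$ numbers | $O(n)$ |
| Drawing one position of a confined walk | $O(n^{d+1})$ numbers | $\log^{O(1)}n$ |
| Drawing a culminating path, negative drift | $O(n^3)$ numbers | $O(n)$ |

The exponents of $\Lambda$ in Sections 2–4 were chosen to keep the proofs short, and are far too large for an implementation. It would be useful to know how coarse the cells can be while the acceptance probability stays bounded below.

Two other questions remain open. The first concerns the models excluded by (H1), whose walks are trapped near the boundary and can simulate automata with counters. The second, raised in [9] for culminating paths, is to replace independent letters by a Markov source. We expect the switching argument to extend to irreducible sources, with closed paths in the role of $B$ and $B'$, but we have not proved this.

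## References

1. A. Bacher, Progressive and rushed Dyck paths, arXiv:2403.08120 (2024).
2. A. Bacher and A. Sportiello, Complexity of anticipated rejection algorithms and the Darling–Mandelbrot distribution, *Algorithmica* 75 (2016).
3. A. Barvinok, A polynomial time algorithm for counting integral points in polyhedra when the dimension is fixed, *Math. Oper. Res.* 19 (1994).
4. N. Beaton, A. Guttmann, I. Jensen and G. Lawler, Compressed self-avoiding walks, bridges and polygons, *J. Phys. A* 48 (2015).
5. A. S. Biswas, R. Rubinfeld and A. Yodpinyanee, Local access to huge random objects through partial sampling, *Proc. ITCS* (2020).
6. O. Bodini and F. Durand, Entropic sampling of exact-size context-free trees in linear time, arXiv:2612.02661 (2026).
7. A. Bostan, K. Raschel and B. Salvy, Non-D-finite excursions in the quarter plane, *J. Combin. Theory Ser. A* 121 (2014).
8. M. Bousquet-Mélou and M. Mishna, Walks with small steps in the quarter plane, *Contemp. Math.* 520 (2010).
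9. M. Bousquet-Mélou and Y. Ponty, Culminating paths, *Discrete Math. Theor. Comput. Sci.* 10 (2008), arXiv:0706.0694.
10. A. Denise and P. Zimmermann, Uniform random generation of decomposable structures using floating-point arithmetic, *Theoret. Comput. Sci.* 218 (1999).
11. D. Denisov and V. Wachtel, Random walks in cones, *Ann. Probab.* 43 (2015).
12. L. Devroye, A simple generator for discrete log-concave distributions, *Computing* 39 (1987).
13. M. Dyer, Approximate counting by dynamic programming, *Proc. STOC* (2003).
14. R. Garbit and K. Raschel, On the exit time from a cone for random walks with drift, *Rev. Mat. Iberoam.* 32 (2016).
15. R. Kenyon, J. Miller, S. Sheffield and D. Wilson, Bipolar orientations on planar maps and SLE$_{12}$, *Ann. Probab.* 47 (2019).
16. T. Liggett, An invariance principle for conditioned sums of independent random variables, *J. Math. Mech.* 18 (1968).
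17. J. Lumbroso, M. Mishna and Y. Ponty, Taming reluctant random walks in the positive quadrant, *Electron. Notes Discrete Math.* 59 (2017).
18. B. McKay and N. Wormald, Uniform generation of random regular graphs of moderate degree, *J. Algorithms* 11 (1990).
19. H. Wilf, A unified setting for sequencing, ranking, and selection algorithms for combinatorial objects, *Adv. Math.* 24 (1977).
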